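\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof that the largest trees\\ in the tree packing conjecture can be packed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as conjectured in 1976 that any $n$ trees with $1,2,\ldots,n$ vertices have edge-disjoint copies in $K_n$. Janzer and Montgomery proved that the largest $\eps n$ of these trees can always be packed, for some absolute constant $\eps>0$, which settled a conjecture of Bollob\'as from 1995. We give a short, self-contained proof of their theorem. The trees are embedded one at a time, and the only results quoted are Hall's theorem and Chebyshev's inequality.
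\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs $F_1,\ldots,F_r$ are said to \emph{pack} into a graph $G$ if they have pairwise edge-disjoint copies in $G$. Two problems from the 1960s and 1970s ask for packings of trees that use every edge of a complete graph. One is Ringel's conjecture, now known for large trees by work of Montgomery, Pokrovskiy and Sudakov~\cite{MPS} and of Keevash and Staden~\cite{KS}. The other was posed by Gy\'arf\'as in 1976 (see~\cite{GL}).

\begin{conjecture}[Tree packing conjecture]\label{conj:tpc}
Any $n$ trees whose orders are $1,2,\ldots,n$ pack into $K_n$.
\end{conjecture}

Gy\'arf\'as and Lehel~\cite{GL} verified this when at most two of the trees are not stars, and when each tree is a star or a path. For trees of bounded degree, B\"ottcher, Hladk\'y, Piguet and Taraz~\cite{BHPT} proved an approximate version, and Joos, Kim, K\"uhn and Osthus~\cite{JKKO} proved the exact statement for large $n$. Allen, B\"ottcher, Clemens, Hladk\'y, Piguet and Taraz~\cite{ABCHPT} relaxed the degree bound to $cn/\log n$. A preprint of Chalise, Clark and Gnang~\cite{CCG} claims the whole conjecture by the polynomial method. We have not verified that argument and make no use of it.

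Without restrictions on the trees, one can try to pack those at either end of the sequence. Bollob\'as~\cite{Bol83} packed the smallest $\lfloor n/\sqrt2\rfloor$ trees greedily. In 1995 he conjectured~\cite{Bol95} that the largest $k$ trees pack whenever $n$ is large in terms of $k$. The case $k=3$ had been proved by Hobbs, Bourgeois and Kasiraj~\cite{HBK}, and Cisi\'nski~\cite{Cis} recently gave an online version of it. \.Zak~\cite{Zak} reached $k=5$, and Cisi\'nski and \.Zak reached $k=7$ (see~\cite{Cis}). Balogh and Palmer~\cite{BP} packed the largest $\frac1{10}n^{1/4}$ trees, for large $n$, provided that none is a star. Janzer and Montgomery~\cite{JM} proved Bollob\'as's conjecture, and indeed packed a linear number of the largest trees. Our purpose is to give a much shorter proof of their theorem, which we state with an explicit, unoptimised constant.

\begin{theorem}\label{thm:main}
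Let $\eps=10^{-15}$, and let $n$ and $r$ be positive integers with $r\le\eps n$. Then any trees $T_1,\ldots,T_r$ with $|T_i|=n-i+1$ for each $i\in[r]$ pack into $K_n$.
\end{theorem}

We keep the framework of~\cite{JM}, in which stars stand in for the trees that resemble them, and the centres of these stars are ordered and split into cliques of unused edges. Three changes shorten the argument.
\begin{itemize}
\item One centre may pass an edge to another. The trees then need not be embedded in pairs, and the theory of `ends' and `artificial ends' in~\cite{JM} is replaced by the short Lemma~\ref{lem:exits}.
\item A star stands in for a tree only if that tree has linearly many leaves at a single vertex. The tree can then be put back greedily.
\item Vertices missed by an embedding are left uncovered, and we simply bound their expected number. This treats all the remaining trees together, whether they have few leaves or many.
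\end{itemize}
The next section explains these changes and records what else we take from earlier work.

\section{Proof sketch}\label{sec:sketch}

Throughout the paper, $n$ and $r$ are as in Theorem~\ref{thm:main}, and
\[
\mu=10^{-7},\qquad\text{so that}\qquad 1\le r\le \mu^2n/10 .
\]
Call a tree \emph{star-like} if one of its vertices is adjacent to at least $\mu n$ leaves, and \emph{ordinary} otherwise. (This is a narrower use of `star-like' than in~\cite{JM}.) In any packing of $r$ trees, a star is easily replaced by a star-like tree of the same order, so the work lies in the following special case.

\begin{theorem}\label{thm:stars}
Theorem~\ref{thm:main} holds if each $T_i$ is either a star or an ordinary tree.
\end{theorem}

\noindent\textbf{The framework of Janzer and Montgomery.}
List the vertices of $K_n$ from left to right as $v_1,\ldots,v_n$, and let $W=\{v_1,\ldots,v_r\}$ and $X=\{v_{r+1},\ldots,v_n\}$. The $j$th largest star will have centre $v_j$, which begins by owning its $n-j$ rightward edges. It can afford to lose one edge for each ordinary tree larger than its star. We embed the ordinary trees in decreasing order of size, each avoiding the centres of the larger stars. If $k$ of them have been embedded, then the next one, $T$, has exactly $k$ vertices to spare.

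Suppose that each vertex of $W$ has so far lost at most $k$ rightward edges inside $W$. Greedy colouring then splits $W$ into $k+1$ cliques of untouched edges. Root $T$. A set of vertices of $T$ that is closed under taking children can be placed on such a clique with parents to the right of their children, and this costs each vertex of the clique only one edge. However, $T$ may not have $k+1$ disjoint sets of this kind, as is shown by a path. In~\cite{JM} this is overcome by embedding two trees together, so that a centre which pays twice in one tree is omitted from the other.

\medskip\noindent\textbf{Passing an edge.}
Suppose that a clique $w_1,\ldots,w_m$, listed from left to right, is to be covered by a path $t_1\ldots t_m$ in $T$, where $t_{i+1}$ is the parent of $t_i$, and $t_1$ also has a child. We put $t_i$ on $w_i$ for each $i\ge2$, but put $t_1$ in $X$. Then $w_2$ loses two edges, while $w_1$ loses none and still owns $w_1w_2$. We let $w_1$ pass this edge to $w_2$. Every vertex of the clique has now made a net loss of one edge, and has lost at most one rightward edge inside $W$. The price is one spare vertex, namely $w_1$. Every tree can be cut up so that this price is paid at most once for each clique, and not at all for one of them. The $k$ spare vertices are therefore enough.

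\medskip\noindent\textbf{Paying for errors.}
We embed most of the rest of $T$ into $X$ at random, and finish with a matching. This wastes some further vertices, either in $W$ because an edge they need is already used, or in $X$ because they have too few options in the matching. If the relevant parts of $T$ have $\ell$ leaves, the expected waste is $O(k\min\{\ell,\mu n\}/n)$. On the other hand, $\ell$ leaves can cover roughly the $\min\{\ell k/r,k\}$ smallest cliques, and no price is paid for a clique covered by leaves. This saving is enough to cover the waste.

Two further devices are borrowed from~\cite{JM}: we compare two parts of $T$ and use the leaves of the one that has more, and we place only vertices of degree at most $2$ on heavily used vertices of $K_n$. A random embedding completed by Hall's theorem is also used in~\cite{JM}, where the method is credited to Havet, Reed, Stein and Wood~\cite{HRSW}, and \.Zak~\cite{Zak} likewise finishes by matching an independent set. An exchange of edges between stars appears, for another purpose, in~\cite[Section~5]{JM}.

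\medskip\noindent\textbf{Paper outline.}
Section~\ref{sec:prelim} collects some elementary facts. Section~\ref{sec:scheme} states our key lemma and deduces Theorem~\ref{thm:stars}, from which Theorem~\ref{thm:main} is derived in Section~\ref{sec:starlike}. The key lemma is proved in Section~\ref{sec:key}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|G|$, $e(G)$ and $\Delta(G)$ for the order, number of edges and maximum degree of a graph $G$, and $d_G(v,A)$ for the number of neighbours of $v$ in a set $A$. The ordering $v_1,\ldots,v_n$ and the sets $W$ and $X$ are fixed as in Section~\ref{sec:sketch}. For $G\subset K_n$, the numbers of neighbours of $v$ in $G$ to its right and to its left are $d^+_G(v)$ and $d^-_G(v)$ respectively, and both are $0$ if $v\notin V(G)$. In a rooted tree, the \emph{depth} of a vertex is its distance from the root, and \emph{siblings} are distinct vertices with the same parent.

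\subsection{Tree decomposition}

\begin{definition}
A \emph{branch} of a rooted tree is a set consisting of one or more children of some vertex, called the \emph{base}, and all their descendants. An \emph{exit} of a vertex set $U$ is a vertex of $U$ with a child outside $U$.
\end{definition}

A branch does not contain its base, and deleting a branch leaves a rooted tree. The next two lemmas are standard (for the first, compare~\cite[Lemma~3.2]{JM}).

\begin{lemma}\label{lem:branch}
If $T$ is a rooted tree and $m$ is a real number with $1\le m\le e(T)$, then $T$ has a branch $B$ with $m\le|B|\le2m$.
\end{lemma}
\begin{proof}
The non-root vertices form a branch, so there is a minimal branch $B$ with $|B|\ge m$. If $B$ contains at least two children of its base, then it is the union of two smaller branches, so $|B|<2m$. Otherwise, removing the one such child leaves a smaller branch or the empty set, so $|B|<m+1\le 2m$.
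\end{proof}

\begin{lemma}\label{lem:count}
In a branch containing $\ell$ leaves of a rooted tree, fewer than $\ell$ vertices have two or more children, and fewer than $2\ell$ vertices have a sibling.
\end{lemma}
\begin{proof}
Let $S$ be the subtree formed by the branch and its base, and let $c(v)$ be the number of children of $v$ in $S$. Since $\sum_{v\in V(S)}(c(v)-1)=-1$, the terms with $c(v)\ge2$ sum to $\ell-1$. So there are at most $\ell-1$ such vertices, and they have at most $2\ell-2$ children in $S$. Any other vertex of the branch with a sibling must be the unique child of the base in $S$.
\end{proof}

The following lemma supplies the sets that will cover the cliques in $W$.

\begin{lemma}\label{lem:exits}
Let $m_1\ge\dots\ge m_q\ge0$ be integers, and let $T$ be a rooted tree with $e(T)\ge4\sum_{j\in[q]}m_j$. Then there are disjoint sets $U_1,\ldots,U_q$ of non-root vertices, with $|U_j|=m_j$ for each $j\in[q]$, such that $U_1$ has no exit and each other $U_j$ has at most one.
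\end{lemma}
\begin{proof}
We may assume that $m_q\ge1$. We find the sets in order, while deleting branches from the tree. Call a remaining vertex \emph{marked} if one of its children has been deleted. When looking for $U_j$, use Lemma~\ref{lem:branch} to take a branch $B$ of the remaining tree with $m_j\le|B|\le2m_j$. If $B$ has at most one marked vertex, let $U_j$ consist of $m_j$ deepest vertices of $B$, so that only a marked vertex can be an exit of $U_j$ in $T$. Otherwise say that $B$ is \emph{discarded}, and go on looking for $U_j$. In both cases, delete $B$. The first branch has no marked vertex, so $U_1$ has no exit.

It remains to check that the process can be completed. Each deletion marks at most one new vertex, and each discard deletes at least two marked vertices. So the number of discards never exceeds the number of sets found so far. In particular, the $i$th discard comes after $U_i$ is found, and has at most $2m_i$ vertices. Thus, while we look for $U_j$, at most $4\sum_{i<j}m_i$ vertices have been deleted, and at least $m_j$ edges remain.
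\end{proof}

\subsection{Results for embedding trees}
We use Hall's theorem in the following form.

\begin{lemma}\label{lem:hall}
Let $h\geq 0$, and consider a bipartite graph with classes $I$ and $Y$, where $|Y|\ge|I|$. If each vertex of $I$ has at most $h$ non-neighbours in $Y$, and each vertex of $Y$ has at least $h$ neighbours in $I$, then some matching covers $I$.
\end{lemma}
\begin{proof}
Let $J\subset I$ be non-empty. If $|J|\le|I|-h$, then $|N(J)|\ge|Y|-h\ge|J|$. Otherwise $|I\setminus J|<h$, so $N(J)=Y$. Thus Hall's condition holds.
\end{proof}

We also use a standard coupling.

\begin{lemma}\label{lem:couple}
Let $p\in[0,1]$, and let $\xi_1,\ldots,\xi_m$ be $\{0,1\}$-valued random variables such that $\PP(\xi_i=1\mid\xi_1,\ldots,\xi_{i-1})\le p$ for each $i$. Then they can be coupled with independent Bernoulli variables $\eta_1,\ldots,\eta_m$ of mean $p$ so that $\xi_i\le\eta_i$ for each $i$.
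\end{lemma}
\begin{proof}
Take independent uniform $\theta_1,\ldots,\theta_m\in[0,1]$. For each $i$ in turn, let $\xi_i=1$ exactly when $\theta_i<\PP(\xi_i=1\mid\xi_1,\ldots,\xi_{i-1})$, and let $\eta_i=1$ exactly when $\theta_i<p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stars} using the key lemma}\label{sec:scheme}

\subsection{The key lemma}
We keep track of the graph $H$ of all edges that have been used in a tree or passed between centres. After $k$ ordinary trees, it will have the following properties.

\begin{definition}
A graph $H$ with vertex set $V(K_n)$ is \emph{$k$-good} if
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} each vertex of $W$ has at most $k$ rightward neighbours in $W$, and at most $2k$ neighbours in $X$, and
\item\label{A2} $e(H[X])\le kn$ and $\Delta(H[X])\le0.55n+2k$.
\end{enumerate}
\end{definition}

The key lemma embeds one more tree. The edges of $M$ are those passed from their left end to their right end, so \ref{B2} says that each centre makes a net loss of at most one edge.

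\begin{lemma}\label{lem:key}
Let $0\le k<r$, let $H$ be $k$-good and let $W'\subset W$. Let $T$ be an ordinary tree with $|T|=|W'\cup X|-k$. Then there are a copy $T'$ of $T$ in $K_n[W'\cup X]$ and a graph $M\subset K_n[W']$ such that
\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
\item\label{B1} $H$, $T'$ and $M$ are pairwise edge-disjoint, and their union is $(k+1)$-good, and
\item\label{B2} $d^+_{T'\cup M}(w)-d^-_M(w)\le1$ for each $w\in W'$.
\end{enumerate}
\end{lemma}

\subsection{Packing the ordinary trees and the stars}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Let the ordinary trees be $P_1,\ldots,P_b$ and the stars be $S_1,\ldots,S_{r-b}$, both in decreasing order of size. For $i\in[b]$, let $a_i$ be the number of stars larger than $P_i$, and let $W_i=\{v_j:a_i<j\le r\}$. Then
\[
|P_i|=n-a_i-(i-1)=|W_i\cup X|-(i-1).
\]
The edgeless graph $H_0$ is $0$-good. For $i=1,\ldots,b$ in turn, apply Lemma~\ref{lem:key} with $k=i-1$ to $H_{i-1}$, $W_i$ and $P_i$. This gives a copy $P_i'$ of $P_i$ and a graph $M_i$ such that $H_i=H_{i-1}\cup P_i'\cup M_i$ is $i$-good. All the graphs $P_i'$ and $M_i$ are edge-disjoint. Let $H=H_b$ and $M=\bigcup_{i\in[b]}M_i$.

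Assign each edge of $K_n$ outside $H$ to its left end, and each edge of $M$ to its right end. No edge is assigned twice, and no assigned edge lies in any $P_i'$. Now let $j\in[r-b]$, and let $c$ be the number of ordinary trees larger than $S_j$, so that $e(S_j)=n-j-c$. We have $v_j\in W_i$ exactly when $P_i$ is larger than $S_j$. Hence, by \ref{B2}, the number of edges assigned to $v_j$ is
\[
n-j-\sum_{i:\,v_j\in W_i}\big(d^+_{P_i'\cup M_i}(v_j)-d^-_{M_i}(v_j)\big)\ge n-j-c=e(S_j).
\]
So these edges contain a copy of $S_j$, and this completes the packing.
\end{proof}

\section{Replacing stars with star-like trees}\label{sec:starlike}

\begin{lemma}\label{lem:replace}
Let $H\subset K_n$ have at most $rn$ edges, let $S\subset K_n$ be a star that is edge-disjoint from $H$, and let $T$ be a star-like tree with $|T|=|S|$. Then $K_n$ contains a copy of $T$ that is edge-disjoint from $H$.
\end{lemma}
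\begin{proof}
Let $Z$ be the set of vertices with degree at least $\mu n/2$ in $H$, so that $|Z|\le4r/\mu<\mu n/2$. Root $T$ at a vertex $t$ adjacent to a set $L$ of at least $\mu n$ leaves, and map $t$ to the centre of $S$. Embed the rest of $T-L$ greedily into $V(S)\setminus Z$, in order of increasing depth, using no edge of $H$. This is possible because at each step at least $|L|\ge\mu n$ leaves of $S$ are unused. Fewer than $\mu n/2$ of them lie in $Z$. Fewer than $\mu n/2$ are joined in $H$ to the image of the parent, since that image is either outside $Z$ or the centre of $S$. Finally, map $L$ to the unused leaves of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace each star-like tree by a star of the same order, and pack the new sequence using Theorem~\ref{thm:stars}. Then restore the star-like trees one at a time by Lemma~\ref{lem:replace}, each time taking $H$ to be the union of the other $r-1$ trees in the current packing.
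\end{proof}

\section{Embedding the ordinary trees: proof of the key lemma}\label{sec:key}

Let $k$, $H$, $W'$ and $T$ be as in Lemma~\ref{lem:key}, and note that $n-2r\le|T|\le n$.

\subsection{Splitting the tree}\label{sec:split}
Root $T$ anywhere, and use Lemma~\ref{lem:branch} to take a branch $B$ with between $n/20$ and $n/10$ vertices. Root $T-B$ at the base of $B$, and take a branch $B'$ of it whose size lies in the same range. Neither base lies in $B\cup B'$, and each of the two sets is joined to the rest of $T$ only through its base. So both sets are branches of $T$, whichever base is taken as the root. By symmetry, we may assume that $B$ contains at least as many leaves of $T$ as $B'$ does. From now on, $T$ is rooted at the base $\rho$ of $B$. Let $\ell\ge1$ be the number of leaves of $T$ in $B$, and set
\[
D=\min\{\ell,\mu n\}\ge1\qquad\text{and}\qquad s=\Big\lfloor\frac{kD}{\mu n}\Big\rfloor\le k .
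\]
We will keep $s$ of the $k$ spare vertices to pay for errors.

\medskip\noindent\textbf{The vertices intended for $W'$.}
By \ref{A1}, greedy colouring from right to left partitions $W'$ into $k+1$ sets that are independent in $H$, some possibly empty. Label them $V_1,\ldots,V_{k+1}$ in non-increasing order of size, and let $q=k+1-s\ge1$. The last $s$ sets have at most $sr/(k+1)\le Dr/(\mu n)\le\ell$ vertices in total. So, for $q<j\le k+1$, we can choose disjoint sets $U_j$ of leaves in $B$ with $|U_j|=|V_j|$. These sets have no exits. As $|B'|\ge4r$, we can apply Lemma~\ref{lem:exits} to the subtree formed by $B'$ and its base, to get $U_1,\ldots,U_q\subset B'$ with $|U_j|=|V_j|$.

Let $U=\bigcup_{j\in[k+1]}U_j$, and call a vertex an \emph{exit} if it is an exit of some $U_j$. Each $U_j$ has at most one exit, and there are at most $q-1=k-s$ exits altogether. Let $f:U\to W'$ be a bijection that maps each $U_j$ onto $V_j$, with deeper vertices of $U_j$ further to the left. We call $f(u)$ the \emph{home} of $u$. By construction, we have the following.
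\begin{enumerate}[label=\textbf{C}]
\item\label{C} If $u\in U_j$ is not an exit and $t$ is a child of $u$, then $t\in U_j$, the vertex $f(t)$ is to the left of $f(u)$, and $f(t)f(u)\notin E(H)$.
\end{enumerate}

\noindent\textbf{The vertices to be embedded last.}
Let $I_0$ be the set of vertices of $B$ that either are leaves, or have exactly one child and no sibling. By Lemma~\ref{lem:count}, $|B\setminus I_0|\le3\ell\le3|I_0|$, so $|I_0|\ge|B|/4\ge n/80$. Remove from $I_0$ the at most $2r$ vertices that lie in $U$ or have a child in $U$. Split the rest by the parity of their depth, and let $I$ be the larger part. Then the following hold.
\begin{enumerate}[label=\textbf{D\arabic*}]
\item\label{D1} $I$ is an independent set of at least $n/200$ vertices, each of degree at most $2$ in $T$.
\item\label{D2} The vertices of $I$ and all their neighbours lie in $(B\cup\{\rho\})\setminus U$.
\item\label{D3} Each vertex of $T$ has at most $2D$ neighbours in $I$.
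\end{enumerate}
Here \ref{D1} is immediate. For \ref{D2}, note that the vertices of $U$ in $B\cup\{\rho\}$ have no children, so none is the parent of a vertex of $I$. For \ref{D3}, if a vertex has two or more children in $I$, then they are all leaves in $B$, and there are fewer than $\mu n$ of them because $T$ is ordinary. So every vertex has at most $D$ children in $I$, and at most $D+1\le2D$ neighbours in $I$.

\subsection{The random embedding}
Let $Z=\{x\in X:d_H(x,X)>\mu n\}$. By \ref{A2}, $|Z|\le2k/\mu\le\mu n$. Every vertex outside $Z$ has at most $\mu n$ neighbours in $X$ in the graph $H$, where for the vertices of $W$ this follows from \ref{A1}.

We construct an embedding $\phi$ of $T-I$. We embed first $\rho$, then $B\setminus I$, and then the remaining vertices, taking each group in order of increasing depth. Each vertex $u$ is placed as follows.
\begin{enumerate}[label=\textbf{R\arabic*}]
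\item\label{R1} If $u\in U$ is not an exit, and $f(u)$ is not joined in $H$ to the image of the parent of $u$, then set $\phi(u)=f(u)$, and say that $u$ is \emph{at home}. (By \ref{D2}, the parent is not in $I$, so it has been embedded.)
\item\label{R2} Otherwise, choose $\phi(u)$ uniformly at random from the unused vertices of $X\setminus Z$, subject to two restrictions. If $u$ has a parent $u'\notin I$, exclude $N_H(\phi(u'))$. If $u$ has exactly one child $t$, and $t\in U$, exclude $N_H(f(t))$.
\end{enumerate}
When $j$ vertices have been embedded, \ref{R2} offers at least $|X|-j-3\mu n\ge n-j-4\mu n$ choices. We always have $j\le n-|I|$, and we have $j\le n/10$ if $u\in B\cup\{\rho\}$. Therefore
\begin{equation}\label{eq:choices}
\text{\ref{R2} offers at least $n/400$ choices, and at least $0.8n$ choices if $u\in B\cup\{\rho\}$.}
\end{equation}
In particular, the process always embeds $T-I$ into $W'\cup(X\setminus Z)$ using no edge of $H$.

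There are two kinds of error. A vertex of $U$ is \emph{blocked} if it is neither an exit nor at home. A vertex $x\in X$ \emph{accepts} $t\in I$ if $x$ is not joined in $H$ to any vertex of $\phi(N_T(t))$, and $x$ is \emph{bad} if it accepts fewer than $|I|/32$ vertices of $I$.

\begin{claim}\label{clm:blocked}
The expected number of blocked vertices is at most $3200\,kD/n$.
\end{claim}
\begin{proof}
Let $t\in U$ have parent $u$. By \ref{C}, $t$ is not blocked if $u$ is at home. So $t$ can be blocked only if $u$ is placed by \ref{R2} on a vertex of $N_H(f(t))$. By \ref{A1} and \eqref{eq:choices}, this has probability at most $2k/(n/400)=800k/n$. By the second restriction in \ref{R2}, it cannot happen unless $t$ has a sibling. Applying Lemma~\ref{lem:count} to $B$ and $B'$, we see that at most $\min\{4\ell,r\}\le4D$ vertices of $U$ have a sibling, and the claim follows.
\end{proof}

\begin{claim}\label{clm:bad}
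The expected number of bad vertices is at most $5\cdot10^6\,kD/n$.
\end{claim}
\begin{proof}
For $x\in X$, let $p_x=d_H(x,X)/(0.8n)$. By \ref{A2}, $p_x\le3/4$ and $\sum_{x\in X}p_x\le5k/2$.

Fix $x\in X$. By \ref{D2} and \eqref{eq:choices}, each $u\in N_T(I)$ is placed by \ref{R2}, and lands in $N_H(x)$ with probability at most $p_x$, whatever the earlier choices were. By Lemma~\ref{lem:couple}, we may take independent Bernoulli variables $\eta_u$, $u\in N_T(I)$, of mean $p_x$, such that $\eta_u=1$ whenever $\phi(u)\in N_H(x)$. Then $x$ accepts at least $Q$ vertices, where
\[
Q=\sum_{t\in I}Q_t\qquad\text{and}\qquad Q_t=\prod_{u\in N_T(t)}(1-\eta_u).
\]
By \ref{D1}, $\EE Q\ge(1-p_x)^2|I|\ge|I|/16$, and for all $t,t'\in I$ we have
\[
\operatorname{Cov}(Q_t,Q_{t'})=\operatorname{Cov}(1-Q_t,1-Q_{t'})\le\EE(1-Q_t)\le2p_x .
\]
This covariance is $0$ unless $N_T(t)$ and $N_T(t')$ intersect. For each $t$, by \ref{D1} and \ref{D3}, that happens for at most $4D$ vertices $t'$, including $t$ itself. So $\operatorname{Var}Q\le8Dp_x|I|$, and Chebyshev's inequality gives
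\[
\PP(x\text{ is bad})\le\frac{8Dp_x|I|}{(|I|/32)^2}=\frac{2^{13}Dp_x}{|I|}\le\frac{2\cdot10^6\,Dp_x}{n}.
\]
Summing over $x\in X$ proves the claim.
\end{proof}

By the two claims, the total number of blocked and bad vertices has expectation at most $10^7kD/n=kD/(\mu n)$. As this total is an integer, it is at most $s$ for some outcome $\phi$. We fix such an outcome.

\subsection{Completing the embedding}
Exactly $|I|+k$ vertices of $W'\cup X$ are unused. Those in $W'$ are the homes of the exits and of the blocked vertices. So the set $Y$ of unused vertices of $X$ that are not bad satisfies
\[
|Y|\ge|I|+k-(k-s)-s=|I|.
\]
Each $t\in I$ has at most two neighbours, and their images lie outside $Z$, so all but at most $2\mu n$ vertices of $Y$ accept $t$. Each vertex of $Y$ accepts at least $|I|/32\ge2\mu n$ vertices of $I$. By Lemma~\ref{lem:hall}, we can map the vertices of $I$ to distinct vertices of $Y$ that accept them. Since $I$ is independent, this extends $\phi$ to an embedding of $T$ whose image $T'\subset K_n[W'\cup X]$ is edge-disjoint from $H$.

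\subsection{Deducing the key lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take $T'$ as above. Let $M$ consist of the edges $f(t)f(u)$ for which $t$ is an exit and its parent $u$ is at home. By \ref{C}, such an edge has left end $f(t)$ and is not in $H$. It is not in $T'$ either, since $f(t)$ is unused. So $H$, $T'$ and $M$ are pairwise edge-disjoint.

Let $w=f(u)\in W'$, with $u\in U_j$, and consider the rightward edges of $w$ in $T'\cup M$.
\begin{itemize}
\item If $u$ is not at home, then $w\notin V(T')$. The only possible rightward edge is an edge of $M$ to the home of the parent of $u$.
\item If $u$ is at home, then it is not an exit, so $w$ has no rightward edge in $M$. By \ref{C} and \ref{R1}, each child of $u$ is either at home to the left of $w$, or is the unique exit of $U_j$. So, apart from the edge to the image of the parent of $u$, the only possible rightward edge is $w\phi(t)$, where $t$ is this exit and is a child of $u$. In that case $\phi(t)\in X$, and $w$ has the leftward edge $f(t)w$ in $M$.
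\end{itemize}
In both cases \ref{B2} holds, and $w$ gains at most one rightward neighbour in $W$ and at most two neighbours in $X$. The vertices of $W\setminus W'$ gain no edges. Hence $H\cup T'\cup M$ satisfies \ref{A1} with $k+1$ in place of $k$.

It remains to check \ref{A2}. Fewer than $n$ edges have been added inside $X$. Only vertices of $I$ are mapped into $Z$, so each vertex of $Z$ gains at most two neighbours. A vertex of maximum degree in $T$ has at least $\Delta(T)-\mu n$ neighbours that are not leaves, and so at least this many vertices at distance $2$ from it. Thus $2\Delta(T)-\mu n\le n$, and each vertex of $X\setminus Z$ ends with at most $\mu n+(1+\mu)n/2\le0.55n$ neighbours in $X$. Therefore $H\cup T'\cup M$ is $(k+1)$-good, and \ref{B1} holds.
\end{proof}

\end{document}
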